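\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=1in]{geometry}
\titleformat{\section}[block]{\centering\large\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}[block]{\flushleft\bfseries}{\thesubsection.}{0.5em}{}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tod}{\stackrel{\mathcal D}{\rightarrow}}
\newcommand{\topr}{\stackrel{p}{\rightarrow}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\lab}[1]{\par\medskip\noindent #1\ }

\title{\bfseries\Large Optimal Local Power for Pivotal Predictive Accuracy Tests in Nested Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample-split comparisons of nested forecasting models have nuisance parameter free limits whatever the persistence of the predictors, but they only detect coefficients of order $T^{-1/4}$ under stationarity and $T^{-3/4}$ under near unit roots. We determine the rates that are compatible with this robustness. We construct a weighted sum of recursive forecast errors that is asymptotically standard normal under martingale difference errors, with no restriction on the additional predictors and only a polynomial growth condition on those of the benchmark. Under stationarity the resulting test is asymptotically equivalent to the full sample Wald test. Under near unit roots it detects coefficients that exceed $1/T$ by any prescribed diverging factor. This factor cannot be removed: if the benchmark has a persistent regressor, every test with a pivotal null limit has only trivial power at the rate $1/T$. That rate is attained if the benchmark is a constant or is empty, and for any benchmark if the test is allowed to be conservative.
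\end{abstract}

\noindent\textbf{Running Head:} OPTIMAL POWER IN NESTED ENVIRONMENTS

\section{Introduction}

This paper asks how much power must be given up when two nested forecasting models are compared with critical values that do not depend on the dynamics of the predictors. We show that nothing need be lost under stationarity, and we identify the loss in rate under persistence.

The normal approximations of Diebold and Mariano (1995) and West (1996) fail for nested models, because the loss differential degenerates under the null. Clark and McCracken (2001), McCracken (2007) and Hansen and Timmermann (2015) derived the non-standard limits that take their place under stationarity, and Clark and West (2007) proposed an adjusted differential that is approximately normal. Pitarakis (2020) obtained a standard normal limit, for stationary and persistent predictors alike, by averaging the two sequences of squared errors over different spans. Related devices have since been used for encompassing tests (Pitarakis, 2023), for many candidate predictors (Gonzalo and Pitarakis, 2023), for estimated factors (Margaritella and Stauskas, 2024) and, with randomisation, for in-sample tests (Pitarakis, 2025).

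The price is local power. Propositions 3 and 4 of Pitarakis (2020) concern coefficients of order $T^{-1/4}$ with stationary predictors and $T^{-3/4}$ with local to unity predictors, and the noncentrality parameters vanish in smaller neighbourhoods. Least squares estimates the same coefficients at the rates $T^{-1/2}$ and $T^{-1}$. One would like a single test with a pivotal null limit and power at both of these rates. Our results settle when such a test exists in the two environments of that paper.
\begin{enumerate}
\item We give a non-randomised statistic with a pivotal null limit for essentially arbitrary predictors (Proposition 1).
\item Under stationarity it has the local power of the full sample Wald test, so the constant as well as the rate $T^{-1/2}$ is attained (Proposition 2 and Corollary 1).
\item Under persistence, given any sequence that diverges however slowly, it can be set to detect coefficients equal to $1/T$ times that sequence (Proposition 3 and Corollary 2).
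\item The rate $1/T$ itself is out of reach for every pivotal test if the benchmark has a persistent regressor, or an intercept and a stationary regressor (Proposition 4).
\item The rate $1/T$ is attained, with no loss under stationarity, by a pivotal test if the benchmark is empty or a constant, and by a test of asymptotic level $\alpha$ for every benchmark (Proposition 5).
\end{enumerate}

Two other literatures are close to this paper. The first concerns predictive regressions with autoregressive predictors. IVX tests (Kostakis, Magdalinos and Stamatogiannis, 2015) are pivotal in that class and lose a power of $T$ under near unit roots. Breitung and Demetrescu (2015) reach the rate $1/T$ with suitable instruments, including deterministic ones. Jansson and Moreira (2006) and Elliott, M\"uller and Watson (2015) study optimal tests in the local to unity model. We use no model for the predictors under the null. The second literature concerns adaptively collected data, where Deshpande et al.\ (2018), Khamaru et al.\ (2021) and Ying, Khamaru and Zhang (2023) restore normality through predictable weights. Their theory assumes a constant conditional variance, and the optimality results of the last two papers hold up to logarithmic factors. We allow heteroskedasticity and obtain full efficiency under stationarity.

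Several of our ingredients are borrowed. Correlating out of sample errors with the omitted predictors goes back to Chao, Corradi and Swanson (2001), and fixing a martingale's variance by stopping to Lai and Siegmund (1983). Our feedback rule and its analysis adapt the drift-plus-penalty method of network control (Neely, 2010). Bounded instruments follow So and Shin (1999), and adding a term that vanishes under the null is the power enhancement of Fan, Liao and Yao (2015). The impossibility proof works with conditional rejection probabilities, as do M\"uller and Sch\"afer (2001), and is related in spirit to the negative results on feedback in Chamberlain (2022).

Section 2 defines the statistics and gives their null limits. Section 3 studies power and contains the impossibility result. Section 4 treats the rate $1/T$, and Section 5 concludes. All proofs are in the Appendix.

\section{Models and Test Statistics: Theory}

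For $t=0,\ldots,T-1$ the benchmark and the larger model are
\begin{align}
y_{t+1}&=x_{1t}'\delta_1+v_{t+1},\label{m1}\\
y_{t+1}&=x_{1t}'\beta_1+x_{2t}'\beta_2+u_{t+1},\label{m2}
\end{align}
where $x_{1t}$ and $x_{2t}$ have fixed dimensions $p_1\ge0$ and $p_2\ge1$, and $x_t=(x_{1t}',x_{2t}')'$. The data are generated by (\ref{m2}). The null of equal population accuracy is $H_0:\beta_2=0$. The recursive benchmark estimates and forecast errors are
\[
V_t=\sum_{j<t}x_{1j}x_{1j}',\qquad \hat\delta_t=V_t^{-1}\sum_{j<t}x_{1j}y_{j+1},\qquad \hat e_{t+1}=y_{t+1}-x_{1t}'\hat\delta_t .
\]
We evaluate the $n=T-k_0$ forecasts made at $t=k_0,\ldots,T-1$, where $k_0\to\infty$ and $k_0/T\to\pi_0\in[0,1)$. The dates $t<k_0$ form the training sample. The coefficients and the law of the data may depend on $T$.

\lab{ASSUMPTION A:}
\emph{(i) The variables $x_t,y_t$ are adapted to a filtration $\F_t$, with $E[u_{t+1}|\F_t]=0$, $\sigma_t^2\equiv E[u_{t+1}^2|\F_t]\ge\underline\sigma^2>0$ and $\sup_{t,T}E[u_t^4]<\infty$.}

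\noindent\emph{(ii) For some $c>0$, all eigenvalues of $V_{k_0}$ and $V_T$ lie in $[T^{-c},T^c]$ with probability tending to one.}

\noindent\emph{(iii) For some $\sigma_u^2$ and every $s\in[0,1]$, $T^{-1}\sum_{t\le Ts}u_t^2\topr s\sigma_u^2$.}
\medskip

Nothing is assumed about $x_{2t}$ beyond adaptedness. Both sets of predictors may be endogenous, integrated, long memory, trending or subject to breaks, and may react to past forecast errors. The errors may be of GARCH type. Part (iii) is used only in Section 4.

\lab{REMARK 1:} The high level conditions of Pitarakis (2020) do not require martingale difference errors. Some restriction of this kind is needed to improve on $T^{-1/4}$. Let $p_1=0$, let $x_{2t}$ and $\varepsilon_t$ be independent standard normal sequences, and put $u_{t+1}=\varepsilon_{t+1}\pm\gamma_Tx_{2t}$, where the sign is drawn once at random and $\gamma_T=o(T^{-1/4})$. Then $E[x_{2t}u_{t+1}]=0$ and those conditions hold with $\beta_2=0$. Yet the data are an equal mixture of the alternatives $\beta_2=\pm\gamma_T$ with errors $\varepsilon_t$, so a test that is valid here has no power against these on average.
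\medskip

Our first statistic is
\begin{equation}\label{S}
S_T=n^{-1/2}\sum_{t=k_0}^{T-1}w_t\hat e_{t+1},
\end{equation}
where the weights $w_t\in\mathbb R^q$ are known at time $t$ and track a given $\F_t$-measurable instrument $z_t\in\mathbb R^q$. With $w_t=z_t$, normality would fail for two reasons: the estimation error in $\hat\delta_t$ contributes to the sum, and the variance of the sum can be random in the limit. We therefore monitor
\[
N_t=\sum_{j=k_0}^{t-1}x_{1j}w_j',\qquad \hat\Sigma_t=\frac1n\sum_{j=k_0}^{t-1}w_jw_j'\hat e_{j+1}^2,
\]
and steer $N_t$ towards zero and $\hat\Sigma_t$ towards $I_q$. Put
\[
K=T^{2/3},\qquad B=\log T,\qquad g_t=x_{1t}'V_t^{-1}x_{1t},\qquad b_t=N_t'V_t^{-1}x_{1t},
\]
with $g_t=0$ and $b_t=0$ if $p_1=0$. Let $\tau$ be the first date at which $\lambda_{\max}(\hat\Sigma_t)\ge1$, or $T-[n/B]$ if that is earlier.

\medskip\noindent\emph{Tracking rule, $t<\tau$.} If $Kg_t\le1$ and $1+\|z_t\|\le B$, let $\mathcal C_t$ be the ball $\{w:\|w\|\le1+\|z_t\|\}$. Otherwise let $\mathcal C_t=\{0\}$. Set
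\begin{equation}\label{rule}
w_t=\arg\min_{w\in\mathcal C_t}\ \tfrac12\|w-z_t\|^2+Kb_t'w ,
\end{equation}
which is the projection of $z_t-Kb_t$ on $\mathcal C_t$.

\medskip\noindent\emph{Completion rule, $t\ge\tau$.} If $Kg_t\le1$ and $\lambda_{\min}(\hat\Sigma_t)<1$, let $w_t$ be an eigenvector of $\hat\Sigma_t$ for its smallest eigenvalue, with length $B$ and with its sign chosen so that $w_t'b_t\le0$. Otherwise set $w_t=0$.
\medskip

Ties are broken by any fixed rule, and $S_T=0$ if $V_{k_0}$ is singular. The instrument we use is
\begin{equation}\label{z}
z_t=U'\hat\Omega^{-1/2}(x_{2t}-\hat\Pi x_{1t}),\qquad
\hat\Omega=\frac1{k_0}\sum_{j<k_0}(x_{2j}-\hat\Pi x_{1j})(x_{2j}-\hat\Pi x_{1j})'(y_{j+1}-x_{1j}'\hat\delta_{k_0})^2 .
\end{equation}
Here $\hat\Pi$ is the training sample regression coefficient of $x_{2t}$ on $x_{1t}$, and $U$ is a $p_2\times q$ matrix with orthonormal columns computed from the training sample. We set $z_t=0$ if $\hat\Omega$ is singular. Our default is $U=I_{p_2}$.

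A scalar version takes $U=\hat\Omega^{1/2}\hat\beta_2/\|\hat\Omega^{1/2}\hat\beta_2\|$, with $\hat\beta_2$ the training sample estimate. Then $z_t$ is proportional to the gap between the two models' forecasts at their training sample estimates. The adjusted loss differential of Clark and West (2007) is twice the forecast gap times the benchmark error, so this version of $S_T$ is a reweighted Clark--West statistic.

Our second statistic is designed for persistent alternatives. Let $k_1=k_0+[n/2]$, $n_1=T-k_1$, $G=k_1^{-1}\sum_{t<k_1}x_tx_t'$ and $\hat\sigma^2=T^{-1}\sum_{t<T}(y_{t+1}-x_{1t}'\hat\delta_T)^2$. Define
\begin{equation}\label{J}
\zeta_t=\frac{G^{-1/2}x_t}{(1+x_t'G^{-1}x_t)^{1/2}},\qquad
J_T=\frac1{\hat\sigma}\min_{b}\Big\|n_1^{-1/2}\sum_{t=k_1}^{T-1}\zeta_t(y_{t+1}-x_{1t}'b)\Big\|,
\end{equation}
with $J_T=0$ if $G$ is singular or $\hat\sigma=0$. Choose any sequence $\omega_T\to\infty$ with $\omega_T\le\log T$. Using the default instrument in $S_T$, our test rejects when
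\begin{equation}\label{W}
\W_T=\|S_T\|^2+J_T^2/\omega_T^2
\end{equation}
exceeds $q_\alpha$, the upper $\alpha$-quantile of $\chi^2_{p_2}$.

\head{PROPOSITION 1.}\emph{Under $H_0$ and Assumption A(i)--(ii), $S_T\tod\mathcal N(0,I_q)$ for every $\F_t$-measurable instrument $z_t$. Moreover $J_T=O_p(1)$, and so $\W_T\tod\chi^2_{p_2}$.}
\medskip

No long run variance is estimated. Since the instrument is arbitrary, it may also be built from the forecasts of a nonlinear or high dimensional competitor.

\section{Asymptotic Power}

\subsection{Consistency and Local Power under Stationarity}

\lab{ASSUMPTION B1:}\emph{There is an adapted process $x_t^0$ with $\max_{t\le T}E\|x_t-x_t^0\|^4\to0$ such that $(x_t^0,u_{t+1})$ is strictly stationary and ergodic, does not depend on $T$, and has finite fourth moments. The matrix $Q=E[x_t^0x_t^{0\prime}]$ is positive definite.}
\medskip

The distinction between $x_t$ and $x_t^0$ accommodates lags of $y_t$, whose law moves with a local alternative. No mixing rate is required. Write $\Pi=Q_{21}Q_{11}^{-1}$, $Q_{2\cdot1}=Q_{22}-\Pi Q_{12}$ and $\tilde x_t=x_{2t}-\Pi x_{1t}$. Let $\Omega=E[\tilde x_t^0\tilde x_t^{0\prime}u_{t+1}^2]$, where $\tilde x_t^0=x_{2t}^0-\Pi x_{1t}^0$. This matrix is positive definite by A(i).

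\head{PROPOSITION 2.}\emph{Let Assumptions A and B1 hold with $\beta_2=\gamma_T/\sqrt T$ and $\|\gamma_T\|=O(\log T)$. With the instrument (\ref{z}),}
\begin{equation}\label{exp}
S_T=U'\Omega^{-1/2}\Big\{n^{-1/2}\sum_{t=k_0}^{T-1}\tilde x_tu_{t+1}+\sqrt{1-\pi_0}\,Q_{2\cdot1}\gamma_T\Big\}+o_p(1+\|\gamma_T\|).
\end{equation}

\head{COROLLARY 1.}\emph{Let Assumptions A and B1 hold.}

\noindent\emph{(i) If $\beta_2=\gamma/\sqrt T$, then $\W_T$ converges to a noncentral $\chi^2_{p_2}$ variable with noncentrality}
\[
(1-\pi_0)\,\gamma'Q_{2\cdot1}\Omega^{-1}Q_{2\cdot1}\gamma .
\]
\emph{If also $\pi_0=0$, then $\W_T$ differs by $o_p(1)$ from the full sample heteroskedasticity-robust Wald statistic for $H_0$.}

\noindent\emph{(ii) If $\sqrt T\|\beta_2\|\to\infty$, then $\W_T\topr\infty$.}

\noindent\emph{(iii) If $\beta_2=\gamma/\sqrt T$ and $\pi_0>0$, the scalar version satisfies}
\[
S_T\tod Z+\sqrt{1-\pi_0}\;\tilde\gamma'Q_{2\cdot1}\gamma\big/(\tilde\gamma'\Omega\tilde\gamma)^{1/2},
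\]
\emph{where $Z\sim\mathcal N(0,1)$ and $\tilde\gamma\sim\mathcal N(\gamma,\pi_0^{-1}Q_{2\cdot1}^{-1}\Omega Q_{2\cdot1}^{-1})$ are independent. The limiting power of the one sided test tends to one as $\|\gamma\|\to\infty$.}
\medskip

Part (iii) is the counterpart of Proposition 3(ii) of Pitarakis (2020), with $T^{-1/2}$ in place of $T^{-1/4}$. Part (i) shows that with a short training sample, such as $k_0=[\sqrt T]$, robustness to the predictors costs nothing to first order. In particular, with Gaussian errors independent of the regressors, $\W_T$ has the limiting power of the $F$ test, which is uniformly most powerful invariant.

\subsection{Consistency and Local Power under Persistence}

We measure the distance from the null by the reduction in squared error that the extra predictors would deliver if $\beta_2$ were known,
\[
\Delta_T=\min_b\sum_{t<T}(x_{2t}'\beta_2-x_{1t}'b)^2 .
\]
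In both environments of Pitarakis (2020), the local alternatives have $\Delta_T$ of order $\sqrt T$.

\lab{ASSUMPTION B2:}\emph{There are nonsingular matrices $D_T$ such that $\bar x_t=D_T^{-1}x_t$ satisfies $T^{-1}\sum_{t<T}\|\bar x_t\|^3=O_p(1)$ and, for all $0\le s_1<s_2\le1$, $(T^{-1}\sum_{Ts_1\le t<Ts_2}\bar x_t\bar x_t')^{-1}=O_p(1)$.}
\medskip

This holds under B1. It also holds whenever $\bar x_{[Ts]}$ converges weakly to a continuous process whose components are linearly independent on every interval, as with local to unity processes, nonstationary fractional processes and polynomial trends.

\head{PROPOSITION 3.}\emph{Let Assumptions A(i) and B2 hold. If $\Delta_T\topr\infty$, then $\min(\Delta_T,T)/J_T^2=O_p(1)$. Consequently $\W_T\topr\infty$ whenever $\Delta_T/\omega_T^2\topr\infty$.}

\lab{ASSUMPTION B3:}\emph{The additional predictors follow $x_{2t}=(I_{p_2}-C/T)x_{2,t-1}+\epsilon_t$ with $x_{20}=0$ and $C$ diagonal, where $\epsilon_t$ is a fixed sequence obeying a functional central limit theorem with nonsingular covariance. Assumption B2 holds with a diagonal $D_T$ whose entries for $x_{2t}$ are $\sqrt T$.}
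\medskip

Under B3 the benchmark may combine an intercept, stationary regressors and local to unity regressors.

\head{COROLLARY 2.}\emph{Under Assumptions A and B3, $\W_T\topr\infty$ whenever $T\|\beta_2\|/\omega_T\to\infty$.}
\medskip

Since $\omega_T$ may diverge as slowly as we wish, it is natural to try to dispense with it. Call a possibly randomised test $\phi_T\in[0,1]$ \emph{similar} if $E\phi_T\to\alpha$ along every sequence of null models that satisfies Assumption A. If the benchmark has an intercept it is kept in all of these models, and the other regressors are free. A test that compares a statistic with a quantile of its continuous, nuisance parameter free null limit is similar.

\head{PROPOSITION 4.}\emph{Let each non-constant regressor follow $x_{it}=\rho_ix_{i,t-1}+\epsilon_{it}$ with $x_{i0}=0$, where $(u_t,\epsilon_t')'$ is i.i.d.\ centred Gaussian with nonsingular covariance. Let $\rho_i=1-c_i/T$ for the elements of $x_{2t}$, and let each benchmark root be of this form or be fixed in $(-1,1)$. Suppose that the benchmark contains either}

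\emph{(a) a local to unity regressor, or}

\emph{(b) an intercept and a stationary regressor.}

\noindent\emph{Then every similar test satisfies $E\phi_T\to\alpha$ under $\beta_2=\gamma/T$, for every $\gamma$ and $\beta_1$. The conclusion continues to hold if similarity is required only along null sequences that also satisfy Assumption A of Pitarakis (2020).}
\medskip

The proposition covers all tests, in sample or out of sample. The reason behind it is as follows. A similar test must keep its size if a benchmark regressor is pegged to a constant at a date that depends on the past. This forces it to ignore local changes in $\beta_1$ at every date, and hence to ignore a slowly varying $\beta_1$. But a slowly varying $\beta_1$ can reproduce the contribution of a persistent $x_{2t}$. Tests that rely on an autoregressive model for the predictors under the null are not subject to this argument.

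In cases (a) and (b), Corollary 2 is therefore the best possible statement about rates: every order larger than $1/T$ is detected by some similar test, and $1/T$ is detected by none.

\section{Power Enhancements}

The rate $1/T$ can be reached by giving up either similarity or the benchmarks in Proposition 4. Consider the training sample event
\[
\mathcal A_T=\Big\{\sum_{t<k_0}\|x_{2t}\|^2>k_0^{3/2}\Big\}.
\]
We define two tests, both of which reject outside $\mathcal A_T$ when $\W_T>q_\alpha$. On $\mathcal A_T$, the test $\phi_T^{(1)}$ rejects when $J_T^2>1/\alpha$. The test $\phi_T^{(2)}$ is meant for a benchmark that is empty or consists of an intercept. On $\mathcal A_T$ it compares
\[
\mathcal H_T=\frac{1}{\hat\sigma\sqrt{2h}}\Big(\sum_{t=k_0}^{k_1-1}y_{t+1}-\sum_{t=k_1}^{k_1+h-1}y_{t+1}\Big),\qquad h=[n/2],
\]
with two sided normal critical values. This is a deterministic instrument in the sense of Breitung and Demetrescu (2015).

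\head{PROPOSITION 5.}\emph{Let Assumption A hold, and for $\phi_T^{(2)}$ let the benchmark be empty or a constant.}

\noindent\emph{(i) Under $H_0$, $\limsup E\phi_T^{(1)}\le\alpha$ and $E\phi_T^{(2)}\to\alpha$.}

\noindent\emph{(ii) Under B1, both tests agree with the test based on $\W_T$ with probability tending to one.}

\noindent\emph{(iii) Under B3, both have power tending to one whenever $T\|\beta_2\|\to\infty$.}
\medskip

No test can do better than $1/T$. In the Gaussian model of Proposition 4, with any benchmark, the total variation distance between null and alternative vanishes when $T\|\beta_2\|\to0$; see (\ref{tv}) below. For the environments of Pitarakis (2020), where the predictors are all stationary or all local to unity, the conclusion is that a similar test with power at both $T^{-1/2}$ and $T^{-1}$ exists if and only if $p_1=0$.

\section{Concluding Remarks}

The rates $T^{-1/4}$ and $T^{-3/4}$ are not a necessary cost of comparing nested models with standard critical values. With martingale difference errors, suitable weights on the benchmark's forecast errors give a pivotal statistic that is fully efficient under stationarity and arbitrarily close to the rate $1/T$ under persistence. The remaining gap is unavoidable for the benchmarks in Proposition 4.

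Our results are asymptotic and concern one step ahead forecasts. Unlike the sample-split statistics, ours use the regressors as well as the forecast errors. The values of $K$ and $B$ were chosen to suit the proofs, and we make no claim about finite sample performance. Under persistence we have determined rates but not optimal constants. We have also not examined whether a similar test attains $1/T$ when the benchmark has stationary regressors and no intercept.

\bigskip
\begin{center}\textbf{APPENDIX: PROOFS}\end{center}

Sums run over $k_0\le t<T$ unless indicated. Put
\[
\mu_t=x_{2t}'\beta_2,\quad \theta_t=\hat\delta_t-\beta_1,\quad f_t=x_{1t}'\theta_t,\quad R_t=\theta_t'V_t\theta_t,\quad \bar R=\max_{k_0\le t\le T}R_t ,
\]
so that $\hat e_{t+1}=u_{t+1}+\mu_t-f_t$ and $f_t^2\le g_tR_t$. On the $\F_{k_0}$-measurable event that $V_{k_0}$ is singular, all weights are zero. By A(i), $E\max_tu_t^2\le(\sum_{t\le T}Eu_t^4)^{1/2}=O(\sqrt T)$.

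We use two standard results. First, if a martingale difference array has $E\max_tX_{Tt}^2\to0$ and $\sum_tX_{Tt}^2\topr1$, then $\sum_tX_{Tt}\tod\mathcal N(0,1)$ (McLeish, 1974). Second, a martingale whose predictable quadratic variation is $O_p(a_T^2)$ has maximum $O_p(a_T)$, and likewise for $o_p$ (Lenglart, 1977).

Lemmas A1--A3 assume A(i)--(ii) and $\sum_{t<T}\mu_t^2=O_p(\log^2T)$. The first is a version of an argument of Lai and Wei (1982).

\head{LEMMA A1.}\emph{We have $\ell_T\equiv\sum g_t/(1+g_t)=O_p(\log T)$ and $\bar R=O_p(\sqrt T\log T)$.}

\head{PROOF OF LEMMA A1.}The first claim follows from A(ii) and
\[
g_t/(1+g_t)\le\log(1+g_t)=\log\det V_{t+1}-\log\det V_t .
\]
For the second, let $M_t=\sum_{j<t}x_{1j}u_{j+1}$, $\tilde V_t=V_t+T^{-c}I$, $\tilde R_t=M_t'\tilde V_t^{-1}M_t$ and $h_t=x_{1t}'\tilde V_{t+1}^{-1}x_{1t}\le1$. Then
\[
\tilde R_{t+1}\le\tilde R_t+2(x_{1t}'\tilde V_{t+1}^{-1}M_t)u_{t+1}+h_tu_{t+1}^2 ,
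\]
and the factor in parentheses is $\F_t$-measurable with square at most $\tilde R_t$. On the event in A(ii), the determinant bound gives $\sum_{t<T}h_t\le L_T\equiv p_1\log(1+T^{2c})$.

Fix $a>0$ and stop at the first $t\le T$ with $\tilde R_t>a$ or $\sum_{j\le t}h_j>L_T$, or at $T$ if there is none. The stopped value of $\tilde R$ has mean at most $L_TE\max_tu_t^2$. Hence
\[
P(\max_t\tilde R_t>a)\le L_TE\max_tu_t^2/a+o(1),
\]
where the $o(1)$ term does not depend on $a$. On the event in A(ii), $\tilde V_t\le2V_t$ for $t\ge k_0$, so
\[
R_t\le2M_t'V_t^{-1}M_t+2\sum_{j<T}\mu_j^2\le4\tilde R_t+2\sum_{j<T}\mu_j^2 .\qquad\qed
\]

Call $\F_t$-measurable weights \emph{admissible} if for every $t$
\begin{equation}\label{adm}
\|w_t\|\le B,\qquad 2w_t'b_t\le B^2/K,\qquad g_t\|w_t\|^2\le B^2/K .
\end{equation}
The completion rule satisfies (\ref{adm}) by construction. So does the tracking rule, since comparison with $w=0$ in (\ref{rule}) gives $2Kw_t'b_t\le\|z_t\|^2$. Define
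\[
\Psi_t=\tr(N_t'V_t^{-1}N_t),\qquad a_t=N_{t+1}'V_{t+1}^{-1}x_{1t},\qquad \bar\Psi=2TB^2/K=2T^{1/3}\log^2T .
\]
Note that $a_t$ is $\F_t$-measurable.

\head{LEMMA A2.}\emph{For admissible weights, $\max_t\Psi_t\le\bar\Psi$ and}
\[
\sum w_tf_t=o_p(\sqrt T),\qquad \sum\|w_t\|^2\,|\hat e_{t+1}^2-u_{t+1}^2|=o_p(T).
\]

\head{PROOF OF LEMMA A2.}The Sherman--Morrison formula gives $a_t=(b_t+g_tw_t)/(1+g_t)$ and
\begin{equation}\label{energy}
\Psi_{t+1}-\Psi_t+(1+g_t)\|a_t\|^2=2w_t'b_t+g_t\|w_t\|^2 .
\end{equation}
Summing and using (\ref{adm}) and $\Psi_{k_0}=0$, we find that $\max_t\Psi_t$ and $\sum(1+g_t)\|a_t\|^2$ are both at most $\bar\Psi$.

The recursion $\theta_{t+1}-\theta_t=V_{t+1}^{-1}x_{1t}\hat e_{t+1}$ yields $N_{t+1}'\theta_{t+1}-N_t'\theta_t=w_tf_t+a_t\hat e_{t+1}$. Therefore
\[
\sum w_tf_t=N_T'\theta_T-\sum a_tu_{t+1}-\sum a_t\mu_t+\sum a_tf_t .
\]
By Cauchy--Schwarz,
\[
\|N_T'\theta_T\|^2\le\bar\Psi\bar R,\qquad \Big\|\sum a_t\mu_t\Big\|^2\le\bar\Psi\sum\mu_t^2,\qquad \Big\|\sum a_tf_t\Big\|^2\le\bar\Psi\sum\frac{f_t^2}{1+g_t}\le\bar\Psi\bar R\ell_T .
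\]
Also $E\|\sum a_tu_{t+1}\|^2=E\sum\|a_t\|^2u_{t+1}^2\le\bar\Psi E\max_tu_t^2$. By Lemma A1 each of the four terms is $O_p(T^{5/12}\log^2T)$. Finally,
\[
\sum\|w_t\|^2(\hat e_{t+1}-u_{t+1})^2\le2B^2\sum\mu_t^2+2\bar R\sum g_t\|w_t\|^2=O_p(T^{5/6}\log^3T).
\]
Since $\sum\|w_t\|^2u_{t+1}^2=O_p(TB^2)$, the last claim follows by Cauchy--Schwarz. \qed

\head{LEMMA A3.}\emph{For any instrument, $\hat\Sigma_T\topr I_q$ and}
\begin{equation}\label{lin}
S_T=n^{-1/2}\sum w_t(u_{t+1}+\mu_t)+o_p(1).
\end{equation}
\emph{The sum $n^{-1/2}\sum w_tu_{t+1}$ converges to $\mathcal N(0,I_q)$, also conditionally on $\F_{k_0}$-measurable events whose probability is bounded away from zero. Moreover $J_T=O_p(1+(\sum\mu_t^2)^{1/2})$.}

\head{PROOF OF LEMMA A3.}Equation (\ref{lin}) follows from Lemma A2. That lemma also gives
\[
\eta_T\equiv\max_t\|w_t\|^2\hat e_{t+1}^2/n\le B^2\max_tu_t^2/n+o_p(1)=o_p(1).
\]
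A tracking step starts from $\lambda_{\max}(\hat\Sigma_t)<1$. A completion step raises one eigenvalue that is below one and leaves the others unchanged. Hence $\lambda_{\max}(\hat\Sigma_T)\le1+\eta_T$.

By Lemma A2 and Doob's inequality applied to $\sum\|w_t\|^2(u_{t+1}^2-\sigma_t^2)$,
\begin{equation}\label{trace}
\max_k\Big|\tr\hat\Sigma_k-\frac1n\sum_{t=k_0}^{k-1}\|w_t\|^2\sigma_t^2\Big|=o_p(1).
\end{equation}
Thus $n^{-1}\sum\|w_t\|^2\le q/\underline\sigma^2+o_p(1)$. On the event $\lambda_{\min}(\hat\Sigma_T)<1$ we have $\|w_t\|=B$ at each of the last $[n/B]$ dates for which $Kg_t\le1$. The number of dates with $Kg_t>1$ is at most $(K+1)\ell_T=o_p(n/B)$. On that event, then, $n^{-1}\sum\|w_t\|^2\ge B(1-o_p(1))$. Its probability must tend to zero, and so $\hat\Sigma_T\topr I_q$.

Lemma A2 now gives $n^{-1}\sum w_tw_t'u_{t+1}^2\topr I_q$, while $E\max_t\|w_t\|^2u_{t+1}^2/n\to0$. McLeish's theorem and the Cram\'er--Wold device give the normal limit. These two conditions and the martingale property are preserved by conditioning on an event of the stated kind.

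For the last claim, $T\hat\sigma^2=\sum_{t<T}(u_{t+1}+\mu_t)^2-R_T$. Therefore
\begin{equation}\label{sig}
\hat\sigma^2=T^{-1}\sum_{t<T}u_{t+1}^2+o_p(1)\ge\underline\sigma^2+o_p(1).
\end{equation}
Put $\xi_T=n_1^{-1/2}\sum_{t\ge k_1}\zeta_tu_{t+1}$. As $\zeta_t$ is $\F_t$-measurable and $\|\zeta_t\|\le1$, we have $E\|\xi_T\|^2=O(1)$. Taking $b=\beta_1$ in (\ref{J}) gives $\hat\sigma J_T\le\|\xi_T\|+(\sum\mu_t^2)^{1/2}$. \qed

\head{PROOF OF PROPOSITION 1.}Apply Lemma A3 with $\mu_t=0$. \qed

\head{PROOF OF PROPOSITION 2.}Here $\sum_{t<T}\mu_t^2=O_p(\|\gamma_T\|^2)$, so the lemmas apply. Let $z_t^*=U'\Omega^{-1/2}\tilde x_t$. The ergodic theorem gives $\hat\Pi\topr\Pi$ and $\hat\Omega\topr\Omega$, so
\begin{equation}\label{zz}
\|z_t-z_t^*\|\le o_p(1)\|x_t\|\quad\text{uniformly in }t.
\end{equation}
Let $w_t^\circ$ be the weights obtained by following the tracking rule at every date. They are admissible and equal $w_t$ for $t<\tau$. In Steps 1 and 2, $N_t$, $b_t$ and $\Psi_t$ refer to $w_t^\circ$.

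\medskip\noindent\emph{Step 1: $\sum\|w_t^\circ-z_t\|^2=o_p(T)$.} For any points $\tilde w_t\in\mathcal C_t$, which need not be adapted, (\ref{rule}) implies
\begin{equation}\label{comp}
\tfrac12\sum\|w_t^\circ-z_t\|^2\le\tfrac12\sum\|\tilde w_t-z_t\|^2+K\sum b_t'\tilde w_t-K\sum b_t'w_t^\circ .
\end{equation}
Since $w_t^\circ=0$ unless $g_t\le1/K\le1$, summing (\ref{energy}) gives
\[
-K\sum b_t'w_t^\circ\le\tfrac K2\sum g_t\|w_t^\circ\|^2\le KB^2\ell_T=o_p(T).
\]

We now construct $\tilde w_t$. Fix $\epsilon\in(0,1/2)$ and cut the evaluation sample into blocks of fixed length $L$. Put $\varphi_t=x_{1t}/(1+\|x_{1t}\|)$ and, for a block $\mathcal B$,
\[
\Gamma_{\mathcal B}=\Omega^{-1/2}\Big(\sum_{t\in\mathcal B}\tilde x_tx_{1t}'\Big)\Big(\sum_{t\in\mathcal B}\varphi_tx_{1t}'\Big)^{-1}.
\]
Call a complete block \emph{good} if it starts after $\epsilon T$, the inverse exists, $\|\Gamma_{\mathcal B}\|<\epsilon$ and $\max_{t\in\mathcal B}\|x_t\|<A$. For the process $x_t^0$, the first factor in parentheses is a sum of mean zero terms, and the terms of the second have a positive definite mean. The conditions on the regressors define an open set. By the ergodic theorem and B1 we can therefore choose $L$, and then $A$, so that for large $T$ each complete block starting after $\epsilon T$ is good with probability at least $1-\epsilon$.

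Set $\tilde w_t=z_t^*-U'\Gamma_{\mathcal B}\varphi_t$ on good blocks and $\tilde w_t=0$ elsewhere. Then
\begin{equation}\label{orth}
\sum_{t\in\mathcal B}\tilde w_tx_{1t}'=0\quad\text{for every block.}
\end{equation}
We have $\|V_t^{-1}\|=O_p(1/T)$ uniformly in $t\ge\epsilon T$. Hence, uniformly over good blocks, $g_t=O_p(1/T)$, $\|z_t\|=O_p(1)$ and $\|\tilde w_t-z_t\|\le\epsilon+o_p(1)$. It follows that $\tilde w_t\in\mathcal C_t$ for all $t$, with probability tending to one.

The number $n_b$ of dates outside good blocks has mean at most $2\epsilon T+o(T)$, and
\[
\frac1T\sum\|\tilde w_t-z_t\|^2\le\epsilon^2+o_p(1)+\Big(\frac{n_b}T\Big)^{1/2}\Big(\frac1T\sum\|z_t\|^4\Big)^{1/2}.
\]
The last factor is $O_p(1)$ and does not depend on $\epsilon$. So the first term on the right of (\ref{comp}), divided by $T$, is arbitrarily small in probability when $\epsilon$ is small.

It remains to show that $K\sum b_t'\tilde w_t=o_p(T)$ for fixed $\epsilon$. Write $Kb_t=\Lambda_t'x_{1t}$ with $\Lambda_t=KV_t^{-1}N_t$. Then
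\[
\Lambda_{t+1}-\Lambda_t=KV_{t+1}^{-1}x_{1t}(w_t^\circ-b_t)' .
\]
On good blocks $\|b_t\|^2\le g_t\bar\Psi=o_p(1)$, so these increments are uniformly $O_p(KB/T)=o_p(1)$. If a good block starts at $t_0$, (\ref{orth}) gives
\[
K\sum_{t\in\mathcal B}b_t'\tilde w_t=\sum_{t\in\mathcal B}\tilde w_t'(\Lambda_t-\Lambda_{t_0})'x_{1t}=o_p(1),
\]
uniformly in the block. Summing over blocks completes Step 1.

\medskip\noindent\emph{Step 2.} Put $d_t=w_t^\circ-z_t^*$. By Step 1 and (\ref{zz}), $\sum\|d_t\|^2=o_p(T)$. Also $\|d_t\|\le O_p(1)(1+\|x_t\|)$ uniformly, since $\|w_t^\circ\|\le1+\|z_t\|$. Let $s_t$ denote either $u_{t+1}^2$ or $\sigma_t^2$. In both cases the $s_t^2$ are uniformly integrable. For any $a>0$,
\[
\sum\|d_t\|^2s_t\le a\sum\|d_t\|^2+O_p(1)\sum(1+\|x_t\|)^2s_t1\{s_t>a\}.
\]
By Cauchy--Schwarz, the mean of the last sum is at most $T$ times a quantity that tends to zero as $a\to\infty$. Hence
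\begin{equation}\label{dd}
\sum\|d_t\|^2(u_{t+1}^2+\sigma_t^2)=o_p(T).
\end{equation}

\noindent\emph{Step 3.} By (\ref{dd}), Lemma A2, the ergodic theorem and $U'U=I_q$,
\[
\hat\Sigma_k=\frac{k-k_0}{n}I_q+o_p(1)\quad\text{uniformly in }k\le\tau .
\]
The definition of $\tau$ then gives $T-\tau=o_p(T)$ and $\hat\Sigma_\tau\topr I_q$. As $\hat\Sigma_T\topr I_q$ too, (\ref{trace}) gives $\sum_{t\ge\tau}\|w_t\|^2\sigma_t^2=o_p(T)$. The terms $\|z_t^*\|^2\sigma_t^2$ have bounded means, so also $\sum_{t\ge\tau}\|z_t^*\|^2\sigma_t^2=o_p(T)$. Together with (\ref{dd}),
\[
\underline\sigma^2\sum\|w_t-z_t^*\|^2\le\sum\|w_t-z_t^*\|^2\sigma_t^2=o_p(T).
\]
We may therefore replace $w_t$ by $z_t^*$ in (\ref{lin}). The error is $o_p(1)$ in the martingale part, by Lenglart's inequality, and $o_p(\|\gamma_T\|)$ in the other part, by Cauchy--Schwarz. Since $n^{-1}\sum\tilde x_tx_{2t}'\topr Q_{2\cdot1}$, this proves (\ref{exp}). \qed

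\head{PROOF OF PROPOSITION 3.}Put $\nu_t=(1+x_t'G^{-1}x_t)^{1/2}$ and $F=n_1^{-1}\sum_{t\ge k_1}x_tx_t'/\nu_t$. We claim that there is $\kappa_T=O_p(1)$ with
\begin{equation}\label{loew}
G\le\kappa_TF,\qquad T^{-1}\sum_{t<T}x_tx_t'\le\kappa_TG .
\end{equation}
These inequalities and $\nu_t$ are unchanged by a linear transformation of $x_t$, so we may take $D_T=I$. Then $G$, $G^{-1}$ and $T^{-1}\sum_{t<T}x_tx_t'$ are $O_p(1)$, which gives the second inequality. Moreover $\nu_t\le O_p(1)(1+\|x_t\|)$, and for unit vectors $v$
\[
\Big(n_1^{-1}\sum_{t\ge k_1}(v'x_t)^2\Big)^2\le v'Fv\cdot n_1^{-1}\sum_{t\ge k_1}\|x_t\|^2\nu_t .
\]
By B2 this implies $F^{-1}=O_p(1)$, and the first inequality follows.

For any $b$ let $\vartheta=((\beta_1-b)',\beta_2')'$. The vector inside the norm in (\ref{J}) is $\xi_T+\sqrt{n_1}\,G^{-1/2}F\vartheta$, with $\xi_T=O_p(1)$ as in Lemma A3. By (\ref{loew}),
\[
\|G^{-1/2}F\vartheta\|^2\ge\kappa_T^{-2}\vartheta'G\vartheta\ge\kappa_T^{-3}\Delta_T/T .
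\]
Thus $\hat\sigma J_T\ge(n_1/T)^{1/2}\kappa_T^{-3/2}\Delta_T^{1/2}-\|\xi_T\|$. Also $T\hat\sigma^2\le2\sum_{t<T}u_{t+1}^2+2\Delta_T$. These two bounds give the first claim. The second follows because $\omega_T^2=o(T)$. \qed

\head{PROOF OF COROLLARIES 1 and 2.}Under B1 and $\beta_2=\gamma/\sqrt T$, Lemma A3 gives $J_T=O_p(1)$. The normalised partial sums of $\tilde x_tu_{t+1}$ converge to a Brownian motion with covariance $\Omega$, by the functional central limit theorem for stationary ergodic martingale differences. The limit in Corollary 1(i) follows from (\ref{exp}). The full sample Wald statistic equals
\[
\Big\|\Omega^{-1/2}\Big(T^{-1/2}\sum_{t<T}\tilde x_tu_{t+1}+Q_{2\cdot1}\gamma\Big)\Big\|^2+o_p(1),
\]
which gives the equivalence when $\pi_0=0$.

For (ii), put $\gamma_T=\sqrt T\beta_2$. By passing to subsequences we may assume that $\|\gamma_T\|=O(\log T)$ or that $\|\gamma_T\|/\log T\to\infty$. In the first case use (\ref{exp}). In the second use Proposition 3 and $\Delta_T=\gamma_T'(Q_{2\cdot1}+o_p(1))\gamma_T$.

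For (iii),
\[
\sqrt T\hat\beta_2=\gamma+\pi_0^{-1}Q_{2\cdot1}^{-1}T^{-1/2}\sum_{t<k_0}\tilde x_tu_{t+1}+o_p(1)\tod\tilde\gamma ,
\]
independently of the limit of the sum in (\ref{exp}). Substituting for $U$ gives the stated limit, whose drift diverges in probability as $\|\gamma\|\to\infty$.

Under B3, the lower bound in B2 gives $T^2\|\beta_2\|^2/\Delta_T=O_p(1)$. Corollary 2 now follows from Proposition 3. \qed

\head{PROOF OF PROPOSITION 4.}Fix $\beta_1$ and $\gamma$. Given the whole path of the regressors, the $y_{t+1}$ are independent Gaussian variables with a common variance $\varsigma^2>0$. Consider two models obtained by adding functions $\mu_t$ and $\mu_t'$ of that path to $y_{t+1}$. Their total variation distance is at most
\begin{equation}\label{tv}
E\min\Big\{1,\ \varsigma^{-1}\Big(\sum_{t<T}(\mu_t-\mu_t')^2\Big)^{1/2}\Big\}.
\end{equation}
They are mutually contiguous if the sum is $O_p(1)$, since the log likelihood ratio is conditionally normal with tight mean and variance.

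Let $s_t$ be the benchmark regressor named in (a) or (b). In case (a) put $m_t=s_t/\sqrt T$ and $\kappa=0$. In case (b) put $m_t=1-s_t/\kappa$, with a constant $\kappa>0$ to be chosen. In both cases $m_t=0$ when $s_t=\kappa$. For real $r$, let $P_r$ be the model
\[
y_{t+1}=x_{1t}'\beta_1+rm_t/\sqrt T+u_{t+1}.
\]
It is a null model, since $m_t$ is linear in $x_{1t}$. The $P_r$ are mutually contiguous. Let $\mathcal G_k=\sigma(x_t,y_t:t\le k)$ and $\pi_k^r=E_r[\phi_T|\mathcal G_k]$, regarded as a function of the data up to $k$.

\medskip\noindent\emph{Step 1: for $k=[Ts]$ with $0<s\le1$, $\pi_k^r-\pi_k^0\topr0$.} For $s=1$ both equal $\phi_T$, so let $s<1$. Let $\bar\pi_k^r$ be the conditional rejection probability, under the coefficients of $P_r$, when $s_t$ is replaced by $\kappa$ for all $t>k$. The law of this continuation depends on $r$ only through the mean of $y_{k+1}$. Hence
\[
|\bar\pi_k^r-\bar\pi_k^0|\le|rm_k|/(\varsigma\sqrt T)\topr0 .
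\]
For an event $\mathcal E\in\mathcal G_k$, consider the null model in which this replacement is made on $\mathcal E$ and not otherwise. It satisfies Assumption A, and its rejection probability is
\[
E_r\phi_T+E_r[1_{\mathcal E}(\bar\pi_k^r-\pi_k^r)] .
\]
By similarity, both this quantity and $E_r\phi_T$ tend to $\alpha$, for any sequence of events. Taking $\mathcal E=\{\bar\pi_k^r>\pi_k^r\}$ and then its complement gives $E_r|\bar\pi_k^r-\pi_k^r|\to0$. The same holds for $r=0$, and contiguity completes Step 1.

\medskip\noindent\emph{Step 2: a time varying benchmark coefficient is not detected.} Fix an integer $M$ and a finite set $\mathcal R\ni0$. Let $t_j=[jT/M]$. Let $r_j\in\mathcal R$ be a function of $x_{t_j}$, with $r_0=0$. Let $P_*$ be the model that uses $r=r_j$ for $t_j\le t<t_{j+1}$. It is mutually contiguous with each $P_r$. For $j\ge1$ and $r\in\mathcal R$, Step 1 and boundedness give, under $P_r$,
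\[
E_r[\pi^0_{t_{j+1}}|\mathcal G_{t_j}]=E_r[\pi^r_{t_{j+1}}|\mathcal G_{t_j}]+o_p(1)=\pi^r_{t_j}+o_p(1)=\pi^0_{t_j}+o_p(1).
\]
By contiguity the two ends also differ by $o_p(1)$ under $P_*$. On $\{r_j=r\}$ the left side equals $E_*[\pi^0_{t_{j+1}}|\mathcal G_{t_j}]$. As $\mathcal R$ is finite, $E_*\pi^0_{t_{j+1}}-E_*\pi^0_{t_j}\to0$. Now $\pi^0_T=\phi_T$, and $P_*=P_0$ on $\mathcal G_{t_1}$. Summing over $j$ gives
\[
E_*\phi_T=E_0\phi_T+o(1)\to\alpha .
\]

\noindent\emph{Step 3: $P_*$ approximates the alternative.} Put $X_t=x_{2t}'\gamma/\sqrt T$. By (\ref{tv}) and Step 2, it suffices to choose $M$, $\mathcal R$, the $r_j$ and $\kappa$ so that
\[
d_T^2=T^{-1}\sum_{j<M}\ \sum_{t_j\le t<t_{j+1}}(X_t-r_jm_t)^2
\]
satisfies $\limsup_TP(d_T>\epsilon)\le\epsilon$, for any given $\epsilon>0$.

In case (a), $(X_{[Ts]},m_{[Ts]})$ converges weakly to a continuous Gaussian process $(X(s),m(s))$. With probability one, $m(s)\ne0$ for almost every $s$. Let $\varrho=Xm/(m^2+\eta)$. By dominated convergence,
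\[
\int_0^1(X-\varrho m)^2ds=\int_0^1\frac{\eta^2X^2}{(m^2+\eta)^2}\,ds\to0\quad\text{almost surely as }\eta\downarrow0 .
\]
Fix a small $\eta$, and let $r_j$ be the point of $\mathcal R$ nearest to $X_{t_j}m_{t_j}/(m_{t_j}^2+\eta)$. Note that $r_0=0$. Since $\varrho$ is continuous in $s$, holding it fixed within blocks has an arbitrarily small effect when $M$ is large. By tightness, rounding has an arbitrarily small effect when $\mathcal R$ is a sufficiently wide and fine grid.

In case (b), let $r_j$ be the point of $\mathcal R$ nearest to $X_{t_j}$. The same choices of $M$ and $\mathcal R$ make $d_T$ small if $m_t$ is replaced by one. Restoring $m_t$ adds at most $\kappa^{-1}\max_{r\in\mathcal R}|r|\,(T^{-1}\sum_{t<T}s_t^2)^{1/2}$, which is small for large $\kappa$. This proves the main claim.

\medskip
For the last sentence of the proposition, we check the null models used in Step 1. Their errors are i.i.d.\ Gaussian, so the conditions of Pitarakis (2020) on $u_t^2$ hold. The remaining condition is that, for both models and $k_0=[T\pi_0]$ with $\pi_0>0$, the partial sums of squared forecast errors differ uniformly by $o_p(\sqrt T)$ from those of $u_{t+1}^2$.

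Divide the local to unity regressors by $\sqrt T$. Then $\sum_{t<T}\|x_t\|^2=O_p(T)$, and the moment matrix of the first $\min(k,k_0)$ observations has an inverse of order $O_p(1/T)$. So $\sum g_t=O_p(1)$ for either model. The proof of Lemma A1 with $E\max_tu_t^2=O(\log T)$ gives $\bar R=O_p(\log^2T)$, and hence $\sum f_t^2=O_p(\log^2T)$. By Lenglart's inequality, the partial sums of $\hat e_{t+1}^2-u_{t+1}^2=f_t^2-2f_tu_{t+1}$ are uniformly $O_p(\log^2T)$. \qed

\head{PROOF OF PROPOSITION 5.}(i) Pass to a subsequence along which $P(\mathcal A_T)\to a$. Lemma A3 gives $P(\mathcal A_T^c,\ \W_T>q_\alpha)\to(1-a)\alpha$. By (\ref{sig}) and A(iii), $\hat\sigma^2\topr\sigma_u^2$. Under the null $\hat\sigma J_T\le\|\xi_T\|$, and by A(iii) and uniform integrability
\[
E[1_{\mathcal A_T}\|\xi_T\|^2]\le E\Big[1_{\mathcal A_T}n_1^{-1}\sum_{t\ge k_1}u_{t+1}^2\Big]\to a\sigma_u^2 .
\]
Markov's inequality gives $\limsup P(\mathcal A_T,\ J_T^2>1/\alpha)\le a\alpha$, which proves the claim for $\phi_T^{(1)}$. The intercept cancels from $\mathcal H_T$. If $a>0$, McLeish's theorem and A(iii) give $\mathcal H_T\tod\mathcal N(0,1)$ conditionally on $\mathcal A_T$. This proves the claim for $\phi_T^{(2)}$.

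(ii) Under B1, $\sum_{t<k_0}\|x_{2t}\|^2=O_p(k_0)$, so $P(\mathcal A_T)\to0$.

(iii) Under B3, $k_0^{-1/2}x_{2,[k_0s]}$ converges to an Ornstein--Uhlenbeck process with parameter $\pi_0C$. Hence $k_0^{-2}\sum_{t<k_0}\|x_{2t}\|^2$ has an almost surely positive limit and $P(\mathcal A_T)\to1$. Since $\Delta_T\topr\infty$, Proposition 3 gives $J_T\topr\infty$.

For $\phi_T^{(2)}$ put $\gamma_T=T\beta_2$. Then $\hat\sigma\mathcal H_T=Y_T'\gamma_T+O_p(1)$, where $Y_T$ converges to a nonzero multiple of $\int_0^1\psi(s)J_C(s)ds$. Here $J_C$ is the limit of $x_{2,[Ts]}/\sqrt T$, and $\psi$ equals $1$ on the first half of $[\pi_0,1]$, $-1$ on the second half and $0$ elsewhere. The $i$th component of the integral is the Wiener integral of the nonzero function $r\mapsto\int_r^1\psi(s)e^{-c_i(s-r)}ds$. The driving Brownian motion has nonsingular covariance, so the limit of $Y_T$ is a nonsingular Gaussian vector. Therefore $\|\gamma_T\|/|Y_T'\gamma_T|=O_p(1)$. As $\hat\sigma^2=O_p(1+\|\gamma_T\|^2/T)$, we conclude that $|\mathcal H_T|\topr\infty$. \qed

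\bigskip
\begin{center}\textbf{REFERENCES}\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Breitung, J. and M. Demetrescu (2015). Instrumental variable and variable addition based inference in predictive regressions. \emph{Journal of Econometrics} 187.

Chamberlain, G. (2022). Feedback in panel data models. \emph{Journal of Econometrics} 226.

Chao, J., V. Corradi and N. R. Swanson (2001). Out-of-sample tests for Granger causality. \emph{Macroeconomic Dynamics} 5.

Clark, T. E. and M. W. McCracken (2001). Tests of equal forecast accuracy and encompassing for nested models. \emph{Journal of Econometrics} 105.

Clark, T. E. and K. D. West (2007). Approximately normal tests for equal predictive accuracy in nested models. \emph{Journal of Econometrics} 138.

Deshpande, Y., L. Mackey, V. Syrgkanis and M. Taddy (2018). Accurate inference for adaptive linear models. \emph{International Conference on Machine Learning}.

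Diebold, F. X. and R. S. Mariano (1995). Comparing predictive accuracy. \emph{Journal of Business and Economic Statistics} 13.

Elliott, G., U. K. M\"uller and M. W. Watson (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83.

Fan, J., Y. Liao and J. Yao (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83.

Gonzalo, J. and J.-Y. Pitarakis (2023). Out of sample predictability in predictive regressions with many predictor candidates. arXiv:2302.02866.

Hansen, P. R. and A. Timmermann (2015). Equivalence between out-of-sample forecast comparisons and Wald statistics. \emph{Econometrica} 83.

Jansson, M. and M. J. Moreira (2006). Optimal inference in regression models with nearly integrated regressors. \emph{Econometrica} 74.

Khamaru, K., Y. Deshpande, T. Lattimore, L. Mackey and M. J. Wainwright (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

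Kostakis, A., T. Magdalinos and M. P. Stamatogiannis (2015). Robust econometric inference for stock return predictability. \emph{Review of Financial Studies} 28.

Lai, T. L. and D. Siegmund (1983). Fixed accuracy estimation of an autoregressive parameter. \emph{Annals of Statistics} 11.

Lai, T. L. and C. Z. Wei (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Annals of Statistics} 10.

Lenglart, E. (1977). Relation de domination entre deux processus. \emph{Annales de l'Institut Henri Poincar\'e B} 13.

Margaritella, L. and O. Stauskas (2024). New tests of equal forecast accuracy for factor-augmented regressions with weaker loadings. arXiv:2409.20415.

McCracken, M. W. (2007). Asymptotics for out of sample tests of Granger causality. \emph{Journal of Econometrics} 140.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. \emph{Annals of Probability} 2.

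M\"uller, H.-H. and H. Sch\"afer (2001). Adaptive group sequential designs for clinical trials: combining the advantages of adaptive and of classical group sequential approaches. \emph{Biometrics} 57.

Neely, M. J. (2010). \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan and Claypool.

Pitarakis, J.-Y. (2020). A novel approach to predictive accuracy testing in nested environments. arXiv:2008.08387, revised 2023.

Pitarakis, J.-Y. (2023). Direct multi-step forecast based comparison of nested models via an encompassing test. arXiv:2312.16099.

Pitarakis, J.-Y. (2025). Serial-dependence and persistence robust inference in predictive regressions. arXiv:2502.00475.

So, B. S. and D. W. Shin (1999). Cauchy estimators for autoregressive processes with applications to unit root tests and confidence intervals. \emph{Econometric Theory} 15.

West, K. D. (1996). Asymptotic inference about predictive ability. \emph{Econometrica} 64.

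Ying, M., K. Khamaru and C.-H. Zhang (2023). Adaptive linear estimating equations. \emph{Advances in Neural Information Processing Systems} 36; arXiv:2307.07320.
}

\end{document}
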